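\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\spc}{\mathrm{space}}
\newcommand{\rt}{\mathsf{root}}

\title{The Limits of Bounded Ambiguity in Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Register automata read words over an infinite domain such as $(\N;=)$ and can remember finitely many of the values they have read. Their universality problem is undecidable. It becomes decidable for unambiguous automata, and more generally whenever the number of accepting runs per word is bounded. We show that no weaker bound on the ambiguity suffices. The ambiguity of a register automaton is either bounded or at least of order $\log n/\log\log n$ on words of length up to $n$, and universality is undecidable already at this lowest rate of growth. We also prove that it is undecidable whether a register automaton has bounded ambiguity, and whether an unambiguous register automaton is equivalent to a deterministic one. These two results need only two registers and equality tests, and they carry over to timed automata with two clocks.
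\end{abstract}

\section{Introduction}

The amount of nondeterminism in an automaton can be measured by its \emph{ambiguity}, the number of accepting runs on a single input. Automata of low ambiguity often keep the good algorithmic properties of deterministic ones; see Colcombet's survey~\cite{Col15}. For finite automata this measure is well understood. Containment is decidable in polynomial time under every fixed bound on the ambiguity~\cite{SH85}. One can decide whether such a bound exists, and if it does not, then the ambiguity grows at least linearly with the length of the input~\cite{MS77,WS91}.

For \emph{register automata} (RA)~\cite{KF94}, ambiguity affects decidability. Their universality problem is undecidable in general~\cite{NSV04}. For unambiguous register automata (URA) over $(\N;=)$, Mottet and Quaas~\cite{MQ19} decided containment in 2-ExpSpace, and Barloy and Clemente~\cite{BC21} lowered this to 2-ExpTime. Czerwi\'nski, Mottet and Quaas~\cite{CMQ21} reached ExpSpace by showing that a universal URA can be in only boundedly many useful states at a time. Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{BFKM24} obtained ExpTime by solving the equivalence problem for weighted register automata. By a standard counting argument, their theorem extends decidability to all RA of bounded ambiguity.

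Three basic questions about these decidable classes remain. Can one recognise the automata of bounded ambiguity? Can one tell whether a given URA needs nondeterminism at all? And does universality stay decidable if the ambiguity is allowed to grow slowly?

There were reasons to expect positive answers to the first two. The first asks whether arbitrarily many runs can be led to acceptance by a common input, and closely related questions about populations of finite-state tokens are decidable~\cite{CFO21,GMT24}. As for the second, determinisability is undecidable for general register and timed automata~\cite{Tri06,Fin06,CLP22}, but the proofs use highly ambiguous automata that guess an error in a computation. For weighted finite automata over the rationals, determinisability is decidable~\cite{BS23}.

\paragraph*{Our contribution}
We answer all three questions negatively, already for the weakest common model: finite words, equality tests only, and no guessing of data.

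\begin{theorem}\label{thm:bounded}
It is undecidable whether an RA over $(\N;=)$ has bounded ambiguity. The problem is $\Sigma^0_1$-complete, and it is hard already for two registers.
\end{theorem}

The same construction gives an undecidable property of unambiguous automata, even though their equivalence problem is decidable.

\begin{theorem}\label{thm:det}
It is undecidable whether a URA over $(\N;=)$ is equivalent to a deterministic RA. The problem is $\Sigma^0_1$-complete, and it is hard already for two registers.
\end{theorem}

Our third result determines, for every growth rate of the ambiguity, whether universality is decidable. As usual for a semantic class, an algorithm only has to be correct on inputs from the class.

\begin{theorem}\label{thm:frontier}
Let $h\colon\N\to\N\setminus\{0\}$ be any function.
\begin{enumerate}
\item Suppose $\liminf_{n} h(n)\cdot\frac{\log\log n}{\log n}=0$. Then every RA $\B$ of ambiguity $O(h)$ has bounded ambiguity, and $L(\A)\subseteq L(\B)$ is decidable for such $\B$ and arbitrary RA $\A$.
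\item Otherwise, universality is undecidable for RA over $(\N;=)$ of ambiguity $O(h)$, already for six registers.
\end{enumerate}
\end{theorem}

All three theorems also hold over $(\Q;<,=)$. The first two transfer to the timed automata of Alur and Dill~\cite{AD94}.

\begin{theorem}\label{thm:timed}
It is undecidable whether a timed automaton with two clocks has bounded ambiguity. It is also undecidable whether an unambiguous timed automaton with two clocks is equivalent to a deterministic timed automaton.
\end{theorem}

We do not settle the cases of one register and one clock.

Like the classical undecidability proofs~\cite{NSV04}, we use data as names of tape cells and let each run check one cell. In those proofs a single faulty cell changes the verdict on the whole word. Here we only know that \emph{many} cells are correct, and they may be separated by faulty ones, which normally destroys any simulation. Our main tool (Lemma~\ref{lem:forcing}) overcomes this. It is a protocol with a recursion like that of the Tower of Hanoi. For \emph{every} set of data that follow the protocol, the input must at some point list exactly these data, with no others between them.

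\section{Preliminaries}

Let $\Sigma$ be a finite set of \emph{labels}. A \emph{data word} is a finite sequence of letters $(\sigma,d)\in\Sigma\times\N$; we call $d$ the \emph{datum} of the letter.

A \emph{register automaton} over $(\N;=)$ is a tuple $\A=(R,\mathcal L,\ell_{\mathrm{init}},\mathcal L_{\mathrm{acc}},E)$. It consists of finite sets of registers and locations, an initial location, a set of accepting locations, and a finite set of edges $(\ell,\sigma,\varphi,X,\ell')$. In an edge, $\varphi$ is a Boolean combination of tests ``register $r$ equals the input datum'', and $X\subseteq R$. Equality tests between registers would add nothing, since their outcomes can be kept in the location. A $k$-RA is an RA with $k$ registers.

A \emph{state} $\ell(u)$ consists of a location and a valuation $u\colon R\to\N\cup\{\bot\}$. On the letter $(\sigma,d)$, the above edge leads from $\ell(u)$ to $\ell'(u')$ if $u$ and $d$ satisfy $\varphi$, where $u'$ results from writing $d$ into the registers in $X$. A \emph{run} on a word is a sequence of states connected in this way, starting in $\ell_{\mathrm{init}}$ with all registers equal to $\bot$. It is \emph{accepting} if its last location is accepting. We write $L(\A)$ for the set of words with an accepting run, and call $\A$ \emph{universal} if it accepts every data word. The \emph{configuration} reached by $w$ is the set of last states of runs on $w$. Every permutation of $\N$ maps runs to runs.

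An RA is \emph{deterministic} if every state has at most one successor for each letter. It is \emph{determinisable} if some deterministic RA, with any number of registers, accepts the same language.

The \emph{ambiguity} $\amb_\A(n)$ is the largest number of accepting runs of $\A$ on a word of length at most $n$. We say that $\A$ has \emph{bounded ambiguity} if $\amb_\A$ is bounded, and that $\A$ is \emph{unambiguous}, or a URA, if $\amb_\A\le1$.

\begin{example}\label{ex:basic}
Consider the $1$-RA that stores the datum at a position of its choice and checks that this datum never occurs again. Its number of accepting runs is the number of distinct data in the input, so its ambiguity is unbounded. Now let it also demand a final letter, with a special label, that carries the stored datum. This letter selects at most one run, so the new automaton is unambiguous. It is not determinisable, since a deterministic automaton would have to remember all the data it has read.
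\end{example}

We will prove Theorems~\ref{thm:bounded} and~\ref{thm:det} by making the runs in this example pass an additional test. Table~\ref{tab} compares our results with the situation for finite automata.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
 & finite automata & RA over $(\N;=)$\\\hline
is the ambiguity bounded? & decidable~\cite{MS77,WS91} & \textbf{undecidable}\\
least unbounded ambiguity & $\Theta(n)$~\cite{WS91} & $\boldsymbol{\Theta(\log n/\log\log n)}$\\
universality at that ambiguity & decidable & \textbf{undecidable}\\
determinisability, if unambiguous & always holds & \textbf{undecidable}
\end{tabular}
\caption{Ambiguity of finite and register automata. New results are in bold.}\label{tab}
\end{table}

\section{Basic Facts for Counting Runs}

This section contains the positive parts of our theorems. They follow from a pumping argument and from~\cite{BFKM24}.

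\begin{lemma}\label{lem:short}
Let $\A$ be a $k$-RA with $q$ locations. If some word has at least $K$ accepting runs, then so does some word of length at most $q^K(kK+1)^{kK}K^K$.
\end{lemma}

\begin{proof}
Take a shortest such word and $K$ different accepting runs on it. After each prefix, record the $K$ current states and the partition of $\{1,\dots,K\}$ that tells which runs have coincided so far. Up to permutations of $\N$, there are at most $q^K(kK+1)^{kK}K^K$ records.

Suppose that a permutation $\pi$ maps the record after some prefix to the record after a shorter prefix. Delete the factor between the two, and apply $\pi$ to the remainder of the word and of the runs. This gives $K$ accepting runs on a shorter word. They are pairwise different: two runs that have not separated before the deleted factor have not separated at its end either, so they separate in the remainder. This contradicts minimality.
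\end{proof}

Up to permutations there are finitely many words of each length. Hence it is decidable, for given $K$, whether $\amb_\A\le K$. In particular, bounded ambiguity is a $\Sigma^0_1$ property.

\begin{corollary}\label{cor:gap}
If the ambiguity of an RA $\A$ is unbounded, then there is $\varepsilon>0$ such that $\amb_\A(n)\ge\varepsilon\log n/\log\log n$ for all large $n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:short}, there is a constant $c$ with $\amb_\A(K^{cK})\ge K$ for all $K\ge2$. The claim follows because $\amb_\A$ is nondecreasing.
\end{proof}

A \emph{weighted register automaton} assigns rational weights to transitions and to initial and final states, invariantly under permutations of the data. It maps a word to the sum, over its finitely many runs, of the product of the weights along the run. We use the following theorem of~\cite{BFKM24}: over $(\N;=)$ and over $(\Q;<,=)$, it is decidable whether two weighted register automata compute the same function. We combine it with run counting, which Stearns and Hunt~\cite{SH85} used for finite automata.

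\begin{proposition}\label{prop:containment}
The containment $L(\A)\subseteq L(\B)$ is decidable if $\A$ is an RA and $\B$ is an RA of bounded ambiguity.
\end{proposition}

\begin{proof}
Compute a bound $K$ on $\amb_\B$ by trying $K=1,2,\dots$. Let $f_\A(w)$ and $f_\B(w)$ be the numbers of accepting runs on $w$. Both functions are computed by weighted register automata. Such functions are effectively closed under linear combinations and pointwise products, by the disjoint union and product constructions. The containment holds if and only if the function $f_\A\cdot\prod_{j=1}^K(f_\B-j)$ is identically zero.
\end{proof}

Corollary~\ref{cor:gap} and Proposition~\ref{prop:containment} prove the first part of Theorem~\ref{thm:frontier}. The proposition also shows that determinisability of URA is in $\Sigma^0_1$: enumerate the deterministic RA and test both containments for each.

\section{The Bounded Ambiguity Problem for RA over $(\N;=)$}

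In this section we prove Theorem~\ref{thm:bounded}. We first define the protocol, then prove its two key properties, and finally use it to simulate Turing machines.

\subsection{Scripts and Survivors}

Fix a finite set $\Lambda$ of labels, called \emph{annotations}. We use data words of the following shapes. The data at the delimiters $\mathsf{move}$, $\mathsf{row}$, $\mathsf{block}$ and $\mathsf{end}$ are ignored.
\begin{itemize}
\item A \emph{move} is the delimiter $\mathsf{move}$ followed by zero or more letters labelled $\mathsf{item}$.
\item A \emph{row} is the delimiter $\mathsf{row}$ followed by one or more letters labelled in $\Lambda$.
\item A \emph{block} is the delimiter $\mathsf{block}$ followed by one or more rows.
\item A \emph{script} is a sequence of moves and blocks followed by the delimiter $\mathsf{end}$.
\end{itemize}
Moves and rows are called \emph{rounds}. The \emph{list} of a round is the sequence of data after its delimiter. We use a symbol $\rt\notin\N$ as the predecessor of the first entry of a list. An element $p\in\N\cup\{\rt\}$ is \emph{present} in a round if $p=\rt$ or $p$ occurs in its list.

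The content of blocks is checked by a \emph{task} $\T$. This is a deterministic RA that reads a block. It is started with a datum $a$ in its first register and never overwrites that register. If it accepts, we say that $\T$ accepts the block \emph{for $a$}. A \emph{solution of width $m$} of $\T$ is a block such that all rows have the same list, this list consists of $m$ distinct data, and $\T$ accepts the block for each of them.

Fix a task $\T$. Along a script, every datum $a$ has a \emph{status}: it is \emph{free}, \emph{listed at $p$}, or \emph{parked at $p$}, where $p\in\N\cup\{\rt\}$. Initially $a$ is free. The status changes only as stated in the following rules. The first three apply to every round and refer to the status at the beginning of that round.
\begin{description}
\item[(R1)] If $a$ is free, the round must be a move. If $a$ occurs in its list, then $a$ becomes listed at the predecessor of its first occurrence.
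\item[(R2)] If $a$ is listed at $p$, then $a$ must occur exactly once in the list, and its predecessor must be $p$.
\item[(R3)] If $a$ is parked at $p$, then $a$ must not occur in the list. If $p$ is not present, then the round must be a move, and $a$ becomes free.
\item[(R4)] If $a$ is listed at $p$ at the beginning of a block, then $\T$ must accept the block for $a$. If moreover $a$ is the last entry of every row of the block, then $a$ becomes parked at $p$ at the end of the block.
\end{description}
The datum $a$ \emph{survives} the script if no rule is violated for $a$ and, at the end, $a$ is parked at $\rt$. Whether $a$ survives does not depend on whether the rules hold for other data.

\begin{lemma}\label{lem:monitor}
From a task with $k$ registers one can construct a deterministic $(k+1)$-RA, the \emph{monitor}, which, started with $a$ in its first register, accepts exactly the scripts that $a$ survives. It never overwrites the first register.
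\end{lemma}

\begin{proof}
The location checks the shape of the word. It also records the kind of status and whether $p=\rt$. The additional register holds $p$ when $p$ is a datum. While $a$ is free, this register stores each entry of the current move until $a$ is read, so that it then holds the required predecessor. Rules (R1)--(R3), and the condition on last entries in (R4), need only comparisons of the input with $a$ and $p$. The task is restarted at every block.
\end{proof}

\subsection{Forcing a Block of Survivors}

The following example shows how several data can survive together.

\begin{example}
Write $\langle\pi\rangle$ for the move with list $\pi$, and $[\pi]$ for a solution with list $\pi$. The data $1$ and $2$ both survive
\[
\langle1\rangle\ \langle1\,2\rangle\ [1\,2]\ \langle1\rangle\ [1]\ \langle\,\rangle\ \langle2\rangle\ [2]\ \langle\,\rangle\ \mathsf{end}.
\]
The block $[1\,2]$ parks $2$ at $1$, and the block $[1]$ parks $1$ at $\rt$. The empty move frees $2$, which is then parked at $\rt$ by $[2]$.

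The block $[1\,2]$ cannot be avoided if $1$ is the first to be parked at $\rt$. At that moment the list consists of $1$ alone. The datum $2$ may not be free during a block, so it must be parked at $1$. Hence an earlier block had a list ending in $1\,2$. Since then $1$ has stayed in the list with an unchanged predecessor, so that earlier list was exactly $1\,2$.
\end{example}

The next two lemmas generalise the two halves of the example.

\begin{lemma}\label{lem:exist}
If $\T$ has solutions of all widths $1,\dots,n$, then for every set $S$ of $n$ data there is a script that all elements of $S$ survive.
\end{lemma}

\begin{proof}
By permuting data, we get a solution $[\pi]$ for every nonempty list $\pi$ of distinct elements of $S$. For disjoint repetition-free lists $\pi$ and $\xi$ over $S$, define a sequence of moves and blocks by
\[
w(\pi,\epsilon)=\epsilon,\qquad
w(\pi,x\xi)=\langle\pi x\rangle\cdot w(\pi x,\xi)\cdot[\pi x]\cdot\langle\pi\rangle\cdot w(\pi,\xi).
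\]
Let $p$ be the last entry of $\pi$, or $\rt$ if $\pi$ is empty. Suppose that before $w(\pi,\xi)$ the entries of $\pi$ are listed at their predecessors in $\pi$, the entries of $\xi$ are free, and every other element of $S$ is parked at $\rt$ or at an entry of $\pi$. We claim that $w(\pi,\xi)$ violates no rule for elements of $S$, parks all entries of $\xi$ at $p$, and leaves the other statuses in $S$ unchanged.

We use induction on the length of the second list. The case of the empty list is trivial, so consider $w(\pi,x\xi)$. The move $\langle\pi x\rangle$ makes $x$ listed at $p$. By induction, $w(\pi x,\xi)$ parks the entries of $\xi$ at $x$. Now no element of $S$ is free, and every parked element is parked at something present in $\pi x$. So the block $[\pi x]$ violates no rule, and it parks $x$ at $p$. The move $\langle\pi\rangle$ frees exactly the entries of $\xi$. By induction, $w(\pi,\xi)$ parks them at $p$.

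The required script is $w(\epsilon,\xi)\cdot\mathsf{end}$, where $\xi$ enumerates $S$.
\end{proof}

The converse is our main technical result. It makes no assumption about the data outside $S$.

\begin{lemma}\label{lem:forcing}
Let $S$ be a nonempty finite set of data that survive a script $w$. Then some block of $w$ is a solution of $\T$ whose list enumerates $S$.
\end{lemma}

\begin{proof}
We start with two observations about an arbitrary survivor $a$.
\begin{description}
\item[(O1)] Throughout the rows of a block, the status of $a$ is constant. Either $a$ is listed and occurs in every row, or $a$ occurs in no row and is parked at an element that is present in every row.
\item[(O2)] Let $B$ be a block and $B'$ a later block. If $a$ occurs in every round from $B$ to $B'$ inclusive, then $a$ is listed at one and the same $p$ in all these rounds.
\end{description}
The first is immediate from (R1)--(R3). For the second, $a$ is listed in $B$ by (O1). It can lose this status only by being parked, and then (R3) forbids it to occur in the next round.

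Let $n=|S|$ and $t_0=\rt$. Regard the final delimiter of $w$ as a block $B_0$ without rows. For $j=0,\dots,n$ we construct distinct data $t_1,\dots,t_j\in S$ and a block $B_j$ such that
\begin{enumerate}
\item[(i)] every row of $B_j$ has the list $t_1\cdots t_j$, and
\item[(ii)] every element of $S_j=S\setminus\{t_1,\dots,t_j\}$ is parked at $t_j$ at the beginning of $B_j$.
\end{enumerate}
For $j=0$ this holds by the definition of survival.

Assume it holds for some $j<n$. For $s\in S_j$, let $B(s)$ be the last block before $B_j$ at whose end $s$ became parked. By (ii) and (R4), $s$ is listed at $t_j$ in $B(s)$ and is the last entry of all its rows. From the end of $B(s)$ until $B_j$, it stays parked at $t_j$. The blocks $B(s)$ are pairwise different, because their last entries are. Let $t_{j+1}$ be the element $s\in S_j$ for which $B(s)$ comes first, and put $B_{j+1}=B(t_{j+1})$. Let $I$ be the set of rounds from $B_{j+1}$ to $B_j$ inclusive. We claim that
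\begin{equation}\label{eq:chain}
\text{for $1\le i\le j$, the datum $t_i$ is listed at $t_{i-1}$ in every round of $I$.}
\end{equation}
There is nothing to show for $j=0$. For $j\ge1$, note first that $t_j$ occurs in every round of $I$. It occurs in the rows of $B_{j+1}$ as the predecessor of $t_{j+1}$. It occurs in the rounds between $B_{j+1}$ and $B_j$ because $t_{j+1}$ stays parked at it. It occurs in the rows of $B_j$ by (i). Now argue by downward induction on $i$. If $t_i$ occurs in every round of $I$, then by (O2) it is listed at a fixed $p$ throughout $I$. Looking at a row of $B_j$, we see that $p=t_{i-1}$. By (R2), $t_{i-1}$ is then present in every round of $I$. This proves~\eqref{eq:chain}.

Consider a row of $B_{j+1}$. Its last entry is $t_{j+1}$. By~\eqref{eq:chain} and (R2), each of $t_1,\dots,t_{j+1}$ occurs in it exactly once, and the predecessor of $t_i$ is $t_{i-1}$. So its list is $t_1\cdots t_{j+1}$, which is (i) for $j+1$.

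Finally, let $s\in S_{j+1}$. It does not occur in the rows of $B_{j+1}$. By (O1), it is parked during $B_{j+1}$ at some $t_i$ with $0\le i\le j+1$. Suppose $i\le j$. Then $t_i$ is present in every round of $I$, so $s$ remains parked throughout $I$. But $s$ is listed in $B(s)$, which lies between $B_{j+1}$ and $B_j$. Hence $i=j+1$, which is (ii) for $j+1$.

All rows of $B_n$ have the list $t_1\cdots t_n$. By (O1) and (R4), $\T$ accepts $B_n$ for each $t_i$.
\end{proof}

\subsection{Simulating Turing Machines}

Given a task $\T$, we define an RA $\A_\T$ that reads words of the form
\begin{equation}\label{eq:word}
(\mathsf{new},a_1)\,w_1\,(\mathsf{new},a_2)\,w_2\cdots(\mathsf{new},a_r)\,w_r,
\end{equation}
where $r\ge1$ and the $w_j$ are scripts. The automaton checks this shape in its location. Its only nondeterministic choice is to pick one letter $(\mathsf{new},a_i)$ and store $a_i$ in its first register. Before that it stores nothing. Afterwards it verifies that $a_j\ne a_i$ for all $j>i$, and it uses the monitor to verify that $a_i$ survives each of $w_i,\dots,w_r$. A run stops as soon as a check fails. The automaton has one register more than $\T$.

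\begin{proposition}\label{prop:AT}
Let $K\ge1$.
\begin{enumerate}
\item If a word has at least $K$ accepting runs of $\A_\T$, then it contains a solution of width~$K$.
\item If $\T$ has solutions of all widths $1,\dots,K$, then some word has $K$ accepting runs of $\A_\T$.
\end{enumerate}
Different accepting runs on the same word end with different data in the first register.
\end{proposition}

\begin{proof}
Different accepting runs on~\eqref{eq:word} pick different indices $i$. Their data $a_i$ are different because of the tests $a_j\ne a_i$, and they all survive $w_r$. So the first claim follows from Lemma~\ref{lem:forcing}. For the second, take $r=K$ and distinct data $a_1,\dots,a_K$. By Lemma~\ref{lem:exist}, we can choose each $w_j$ so that $a_1,\dots,a_j$ survive it.
\end{proof}

Let $M$ be a deterministic Turing machine with a one-way infinite tape, started on the first cell of the blank tape. Let $\spc(M)\in\N\cup\{\infty\}$ be the number of cells it visits. The condition $\spc(M)<\infty$ is $\Sigma^0_1$-hard, since a machine that counts its own steps on the tape uses finite space if and only if it halts.

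Let $\Gamma$ be the set of cell contents, that is, tape symbols optionally paired with a control state. A \emph{snapshot} is a word over $\Gamma$ with exactly one control state. We take $\Lambda=\Gamma\times\Gamma$, so the annotations of a row spell two words $c,c'\in\Gamma^+$ of equal length. The task $\T_M$, started with $a$, checks the following.
\begin{description}
\item[(T1)] In every row, $c$ is a snapshot, and $c'$ is either $c$ or its successor under $M$, with the head staying inside the row. In the first row, $c$ is the initial snapshot.
\item[(T2)] In the last row, $c'$ has the head on the last cell.
\item[(T3)] The datum $a$ occurs exactly once in every row. The second component of its annotation in a row equals the first component of its annotation in the next row.
\end{description}
Conditions (T1) and (T2) are regular properties of the labels, and (T3) only compares the input with $a$. So $\T_M$ has one register.

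In a solution, (T3) holds in every column. Hence the word $c'$ of each row is the word $c$ of the next, and the block spells a computation of $M$ that reaches the last cell. Conversely, if $M$ visits cell $m$, then its computation up to the first such visit gives a solution of width $m$. Thus
\begin{equation}\label{eq:space}
\text{$\T_M$ has a solution of width $m\ge1$ if and only if $m\le\spc(M)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Proposition~\ref{prop:AT} and~\eqref{eq:space}, the $2$-RA $\A_{\T_M}$ satisfies
\[\sup_n\amb_{\A_{\T_M}}(n)=\spc(M).\]
This gives $\Sigma^0_1$-hardness. Membership in $\Sigma^0_1$ was noted after Lemma~\ref{lem:short}.
\end{proof}

\section{Determinisability for URA over $(\N;=)$}

We now prove Theorem~\ref{thm:det}, following the second half of Example~\ref{ex:basic}. Let $\U_M$ be the $2$-RA that performs an accepting run of $\A_{\T_M}$ and then reads one final letter $(\$,a)$, where $\$$ is a new label and $a$ must equal the first register. By the last sentence of Proposition~\ref{prop:AT}, $\U_M$ is unambiguous.

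\begin{proposition}\label{prop:det}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\spc(M)$ is finite.
\item[(b)] The reachable configurations of $\U_M$ have bounded size.
\item[(c)] $\U_M$ is determinisable.
\item[(d)] The complement of $L(\U_M)$ is accepted by an RA.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Let $s=\spc(M)$, and consider all runs, accepting or not, on a word without~$\$$. At most one has not picked a letter yet, and at most one has picked the latest letter labelled $\mathsf{new}$. All the others hold pairwise different data that survive the script just before this letter. By Lemma~\ref{lem:forcing} and~\eqref{eq:space}, there are at most $s$ of them. After a letter labelled $\$$, at most one run remains. So every configuration has at most $s+2$ states.

(b)$\Rightarrow$(c). Suppose that configurations have at most $c$ states. We apply the subset construction with $2c+1$ registers. The at most $2c$ data of the current configuration are kept in distinct registers. The location describes the configuration, with register names in place of data. Comparing the input with the registers determines the description of the next configuration, and a spare register is always available for a new datum.

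(c)$\Rightarrow$(d). Complete the deterministic automaton with a sink, and exchange accepting and non-accepting locations.

(d)$\Rightarrow$(a). Let $\B$ be a $k$-RA for the complement. We show that $\spc(M)\le k$. Otherwise, by Proposition~\ref{prop:AT} and~\eqref{eq:space}, there are a word $u$ and distinct data $a_1,\dots,a_{k+1}$ with $u\cdot(\$,a_i)\in L(\U_M)$ for all $i$. Take a datum $b$ that does not occur in $u$. Then $u\cdot(\$,b)\notin L(\U_M)$, so $\B$ has an accepting run on this word. After $u$, the registers of this run do not contain $b$, and they miss some $a_i$. Hence its last edge can also be taken on $(\$,a_i)$. So $\B$ accepts $u\cdot(\$,a_i)$, a contradiction.
\end{proof}

Together with the remark after Proposition~\ref{prop:containment}, this proves Theorem~\ref{thm:det}. The equivalence of (c) and (d) holds for all RA by a theorem of Klin, Lasota and Toru\'nczyk~\cite{KLT21}, which we did not need here.

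The proof has two quantitative consequences. First, every deterministic RA equivalent to $\U_M$ has at least $\spc(M)$ registers. So no computable function of the size of a determinisable $2$-URA bounds the number of registers needed to determinise it. Second, it is shown in~\cite{CMQ21} that the configurations of a \emph{universal} $k$-URA, after pruning, have at most $(k\cdot4^k\cdot k!)^k$ states per location. Without universality, the existence of any bound is undecidable for $k=2$. Pruning does not affect this, because each of the states that hold the data $a_i$ in the last part of the proof accepts some word.

\section{Universality for RA of Slowly Growing Ambiguity}

In this section we prove the second part of Theorem~\ref{thm:frontier}. We use scripts for a different purpose: they will ensure that a word with many accepting runs is very long.

\begin{lemma}\label{lem:factorial}
There is a task $\T_!$ with two registers that has a solution of every width $m\ge1$, and whose solutions of width $m$ all have exactly $m!$ rows.
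\end{lemma}

\begin{proof}
The annotations say whether an entry is marked. The task requires that the last row has no mark and that every other row has exactly one. Started with $a$, it maintains a datum called the \emph{digit} of $a$, initially $a$ itself. In each row it does the following.
\begin{itemize}
\item If $a$ comes before the mark, or if there is no mark, then the digit must be the last entry of the row, and it is reset to $a$.
\item If $a$ is marked, then the digit must not be the last entry, and it is replaced by the entry that follows it.
\item If $a$ comes after the mark, then the digit is unchanged.
\end{itemize}
Only blocks whose rows share a list $d_1\cdots d_m$ of distinct data matter for the statement; on other blocks the task may behave in any deterministic way. On such a block, the digit of $a$ never lies to the left of $a$. So by the time the task reads the digit, it knows which case applies. The digit is kept in the second register, and a flag in the location indicates that it currently equals $a$.

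Write the digit of $d_i$ as $d_{i+e_i}$, where $0\le e_i\le m-i$. Regard $(e_1,\dots,e_m)$ as a number in the mixed radix $m,m-1,\dots,1$, with $e_1$ least significant. A row with its mark at position $i$ passes all $m$ checks exactly if $e_1,\dots,e_{i-1}$ are maximal and $e_i$ is not. It then increases the number by one. The unmarked row passes them exactly if the number has its maximal value $m!-1$. The number starts at $0$, which gives both claims.
\end{proof}

By Proposition~\ref{prop:AT}, the $3$-RA $\A_{\T_!}$ has unbounded ambiguity, and a word with $K$ accepting runs has length at least $K!$. Its ambiguity is therefore $\Theta(\log n/\log\log n)$, so Corollary~\ref{cor:gap} is tight.

For undecidability we need one more idea. The classical automaton has one accepting run for each faulty cell of a computation. If we made these runs survive a script, then the input could hide a fault simply by letting the corresponding datum violate the rules. We therefore count a violation of the rules as a fault too, and we let each fault be reported by a \emph{correct} cell to its left.

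\begin{proposition}\label{prop:univ}
From a Turing machine $M$ one can construct a $6$-RA $\B_M$ that is universal if and only if $M$ does not halt, and that satisfies
\[\amb_{\B_M}(n)\le1+\max\{K\mid K!\le n\}\qquad\text{for all }n\ge1.\]
\end{proposition}

\begin{proof}
A \emph{table} is a block with annotations in $\Gamma\times\Gamma$ that satisfies (T1) and in whose last row $c'$ is a halting snapshot. A word is \emph{well formed} if it is a table followed by a script for $\T_!$, where the two parts use disjoint sets of labels. This is a regular property of the labels.

Consider a well-formed word. Let $a_1\cdots a_m$ be the list of the first row of its table, and let $a_0=\rt$. We call a position $i\in\{1,\dots,m\}$ \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{description}
\item[(G1)] $a_j\ne a_i$ for all $j>i$.
\item[(G2)] In every later row of the table, $a_i$ occurs exactly once, its predecessor is $a_{i-1}$, and it is the last entry if and only if $i=m$.
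\item[(G3)] The annotations at position $i$ of the first row and at these later occurrences match from row to row, as in (T3).
\item[(G4)] $a_i$ survives the script.
\end{description}

Suppose that all positions are good. By (G1) the data $a_i$ are distinct, by (G2) all rows of the table have the list $a_1\cdots a_m$, and by (G3) the table spells a halting computation of $M$. Conversely, suppose that $M$ halts. Write its computation as a table over distinct data $a_1,\dots,a_m$, and append a script that they all survive. Such a script exists by Lemmas~\ref{lem:exist} and~\ref{lem:factorial}. So $M$ halts if and only if some well-formed word has only good positions.

Whether a given position $i$ is good can be decided by a deterministic \emph{checker} that starts at this position and announces its verdict at the end of the word. It uses three registers. During the table, two of them hold $a_i$ and $a_{i-1}$. During the script it runs the monitor for $\T_!$.

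The automaton $\B_M$ is the union of three branches.
\begin{enumerate}
\item The first is deterministic and accepts the words that are not well formed.
\item The second is deterministic and accepts the well-formed words in which position $1$ is bad.
\item The third chooses a position $i<m$ and runs the checkers for $i$ and $i+1$ in parallel. It accepts if the word is well formed, $i$ is good and $i+1$ is bad. Until it makes its choice, it keeps the previous entry in the register that is to hold $a_{i-1}$.
\end{enumerate}
The branches can share their registers, so six suffice. If some position is bad, then the least bad position makes the second or third branch accept. Hence $\B_M$ rejects exactly the well-formed words that have only good positions. It is thus universal if and only if $M$ does not halt.

A word that is not well formed has one accepting run. A well-formed word with $K$ good positions has at most $1+K$. By (G1) and (G4), the good positions carry $K$ distinct survivors of the script. If $K\ge1$, then the script has a block with $K!$ rows by Lemmas~\ref{lem:forcing} and~\ref{lem:factorial}. So the word has length at least $K!$.
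\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}, second part]
The bound in Proposition~\ref{prop:univ} is $O(\log n/\log\log n)$. If the limit inferior in the theorem is positive or infinite, this is $O(h)$. So all automata $\B_M$ belong to the class under consideration, and deciding their universality would decide the halting problem.
\end{proof}

\section{Ordered Data and Timed Automata}

Theorems~\ref{thm:bounded}--\ref{thm:frontier} remain true for RA over $(\Q;<,=)$, with two changes to the proofs. In Lemma~\ref{lem:short}, we use order automorphisms in place of permutations; the number of order types of $kK$ registers is again at most $(kK+1)^{kK}$. In Proposition~\ref{prop:det}, we omit (d) and prove (c)$\Rightarrow$(a) directly. After reading $u$, a deterministic $k$-RA misses some $a_i$ in its registers. It therefore treats $a_i$ like any sufficiently close datum that does not occur in $u$, whereas $\U_M$ distinguishes the two.

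We turn to Theorem~\ref{thm:timed}. A \emph{timed word} is a finite sequence of labelled events with strictly increasing positive real timestamps. A \emph{timed automaton}~\cite{AD94} has finitely many clocks, initially $0$, which advance with time. At each event it takes an edge, which may compare clocks with rational constants and reset some of them. Runs, ambiguity and determinisability are defined as for RA. We encode data by fractional parts of timestamps, as in~\cite{FHL10}.

Given a $k$-RA $\A$ over $\Sigma$, we define a timed automaton $\A^{\mathrm t}$ over $\Sigma\cup\{\bullet\}$ with one clock per register. Its location consists of a location of $\A$ and the set of registers written so far, whose clocks we call \emph{active}. At every event, it requires all active clocks to be at most $1$ and resets those that equal $1$. At an event labelled $\bullet$ it does nothing else. At an event labelled in $\Sigma$ it also takes an edge of $\A$. The test ``$r$ equals the input'' is read as ``the clock of $r$ is active and equals $1$'', and writing into $r$ is read as resetting its clock.

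For a timed word $v$, let $\hat v$ be the data word obtained by deleting the events labelled $\bullet$ and replacing each timestamp by its fractional part. We identify these fractional parts with natural numbers by an arbitrary injection.

Conversely, let $u$ be a data word of length $n$. Assign distinct numbers $\theta(d)\in(0,1)$ to its data. The \emph{encoding} of $u$ has an event at time $i-1+\theta(d)$ for every $1\le i\le n$ and every datum $d$ of $u$. This event carries the $i$-th label of $u$ if $d$ is the $i$-th datum, and $\bullet$ otherwise.

\begin{lemma}\label{lem:timed}
For every timed word $v$, the runs of $\A^{\mathrm t}$ on $v$ map injectively to the runs of $\A$ on $\hat v$, preserving acceptance. If $v$ is an encoding, this map is a bijection.
\end{lemma}

\begin{proof}
Interpret an active clock as a register that holds the fractional part of the time of its last reset. Resetting the clock at value $1$ does not change this datum. At the next event of a run, the value of the clock lies in $(0,1]$. It equals $1$ exactly if the event has the same fractional part. So every timed run yields a run on $\hat v$. Together with $v$, that run determines all locations and clock values, which gives injectivity. In an encoding, every fractional part in use recurs after exactly one time unit until the word ends. Hence no active clock exceeds $1$, and every run of $\A$ lifts to a timed run.
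\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:timed}]
By Lemma~\ref{lem:timed}, the ambiguities of $\A$ and $\A^{\mathrm t}$ have the same supremum. So the first claim follows from Theorem~\ref{thm:bounded}, and $\U_M^{\mathrm t}$ is unambiguous. We show that $\U_M^{\mathrm t}$ is determinisable if and only if $\spc(M)$ is finite.

Let $s=\spc(M)$ be finite. By the proof of Proposition~\ref{prop:det} and by Lemma~\ref{lem:timed}, every timed word has at most $s+2$ runs of $\U_M^{\mathrm t}$. A deterministic timed automaton with $2(s+2)+1$ clocks can follow all of them. For each run, its location stores the current location and, for each of the two simulated clocks, the name of a clock with the same value. At each event it tests its clocks against $1$ and resets one spare clock. That clock represents all simulated clocks that are reset at this event.

Now let $\spc(M)=\infty$, and suppose that a deterministic timed automaton $\mathcal D$ with $k$ clocks is equivalent to $\U_M^{\mathrm t}$. Take a word $u$, of length $n$ say, and distinct data $a_1,\dots,a_{k+1}$ with $u\cdot(\$,a_i)\in L(\U_M)$ for all $i$. Encode $u$ using numbers $\theta(d)$ that are irrational and have pairwise irrational differences. After this encoding, there is an $i$ such that no clock of $\mathcal D$ was last reset at a time with fractional part $\theta(a_i)$.

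Extend the encoding by events labelled $\bullet$ at all times $n+\theta(d)$ with $\theta(d)<\theta(a_i)$, followed by an event labelled $\$$ at time $n+\theta(a_i)$. The resulting word is accepted by $\U_M^{\mathrm t}$, and hence by $\mathcal D$. At its last event, all clocks of $\mathcal D$ have irrational values. So $\mathcal D$ still accepts if this event is moved slightly earlier, to a fractional part that has not occurred before. But $\U_M^{\mathrm t}$ rejects that word by Lemma~\ref{lem:timed}, a contradiction.
\end{proof}

\end{document}
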